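\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A Liouville form for smoothed toric divisors]{An explicit Liouville form for complements of smoothed toric divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acu, Capovilla-Searle, Gadbled, Marinkovi\'c, Murphy, Starkston and Wu proved that, under a centeredness condition, the complement of a partially smoothed total toric divisor in a toric $4$-manifold is a Weinstein handlebody built on $D^*T^2$. We give a short, self-contained proof. Near each node to be smoothed, the canonical form of $T^*T^2$ equals $\lambda_{\std}-a\,d\arg(z_1z_2)$, and we replace $z_1z_2$ by an equation of the smoothing. One inequality shows that the resulting form is Weinstein, and the attaching circles are read off from its Liouville field.
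\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a simpler proof of the main theorem of \cite{ACGMMSW}, which describes the complement of a partially smoothed toric divisor as a Weinstein handlebody. The original proof assembles the Weinstein structure from pieces. We write it down by a formula and find the handles afterwards. We first recall the objects involved.

A closed toric $4$-manifold $(M,\omega)$ is determined by the image $\Delta\subset\R^2$ of its moment map, a Delzant polytope. The preimage of $\partial\Delta$ is a cycle of symplectic spheres, called the \emph{total toric divisor}. It has one node over each vertex, and we use the same letter for both. Any of these nodes can be replaced by a small symplectic annulus (Section~\ref{s:smoothing}). The following condition on the chosen nodes comes from \cite{ACGMMSW}.

\begin{definition}
For a vertex $V$ of $\Delta$, let $r(V)$ be the sum of the two primitive edge vectors leaving $V$, and let the \emph{slope} $s(V)$ be $r(V)$ rotated by $-\pi/2$. We call $\Delta$ \emph{$\{V_1,\dots,V_k\}$-centered} if some interior point of $\Delta$, the \emph{center}, lies on all the rays $V_m+\R_{\geq0}\,r(V_m)$.
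\end{definition}

\begin{mainthm}[{\cite{ACGMMSW}}]
Suppose that the Delzant polytope of a toric $4$-manifold $(M,\omega)$ is $\{V_1,\dots,V_k\}$-centered, and let $D$ be the total toric divisor with the nodes $V_1,\dots,V_k$ smoothed. Every neighborhood of $D$ contains a neighborhood $N$ of $D$ for which $(M\setminus N,\omega)$ is a Weinstein domain. This domain is Weinstein homotopic to $D^*T^2$ with $k$ Weinstein $2$-handles attached along the co-normal lifts of co-oriented curves of slopes $s(V_1),\dots,s(V_k)$.
\end{mainthm}

The idea is as follows. Put the center at the origin. Centeredness says exactly that, in the standard chart at each $V_m$, the canonical form of $T^*T^2$ is
\[
\lambda_{\can}=\lambda_{\std}-a\,d\arg(z_1z_2)
\]
for some $a>0$. The function $z_1z_2$ is the equation of the nodal divisor. We replace it by an equation $f$ of the smoothing that equals $z_1z_2$ outside a small ball, and on that ball we set
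\[
\lambda=\lambda_{\std}-a\,d\arg f,\qquad \phi=-|f|^2 .
\]
The form $\lambda$ is a primitive of $\omega$, and it already equals $\lambda_{\can}$ near the boundary of the ball. One computation (Lemma~\ref{l:local}) shows that its Liouville field is gradient-like for $\phi$ and is radial on a Lagrangian plane through the node. This plane contains the core of the handle.

The proof in \cite[Section 4]{ACGMMSW} cuts the complement near a node into three pieces in order to find a smooth $2$-handle. It then locates a Lagrangian core and co-core, embeds Weinstein's model along them, and interpolates between the model form and $\lambda_{\can}$ across the middle piece, using a cohomological argument and a transversality argument. Lemma~\ref{l:local} replaces this construction. Together with an elementary function on $\Delta$, it also gives a global Lyapunov function and convexity along $\partial N$ for arbitrarily thin $N$, two points that are not written out in \cite{ACGMMSW}. Weinstein's model enters our proof only at the end, through the standard correspondence between critical points and handles. No result of \cite{ACGMMSW} is assumed.

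Several ingredients have appeared before. The Lagrangian plane is the one used in \cite{ACGMMSW}, and the reformulation of centeredness in Section~\ref{s:toric} is used in \cite[Section 5.3]{ACGMMSW} for combinatorial purposes. The closest work in method is that of Nguyen \cite{Nguyen}. He shows that a holomorphic smoothing of a positive nodal divisor in a projective surface creates one critical point of index $2$ for each node, and he considers the potential $|z|^2-\log|z_1z_2+1|^2$ as a local example. Very near the node, our form comes from such a potential. The complement of a conic in $\C^2$ is also a basic example in \cite{Auroux,PT}. Using the phase and modulus of a non-holomorphic equation to produce a Liouville form and a Lyapunov function is Giroux's approach to Donaldson divisors \cite{Giroux}. For tori with attached disks as skeleta in almost toric geometry, see \cite{STW,HK}. What we add is a cut-off equation $f$ for which the Weinstein condition and the stable manifolds can be computed directly.

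\subsection*{Outline}
Sections~\ref{s:weinstein} and~\ref{s:toric} contain background on Weinstein domains and toric coordinates. The construction and the proof of the theorem are in Section~\ref{s:main}.

\section{Weinstein domains and handles}\label{s:weinstein}

In this section we fix conventions and recall how critical points give handles. General references are \cite{Weinstein,CE}.

\subsection{Conventions}
A \emph{Weinstein domain} is a compact manifold $W$ with a symplectic form $\omega=d\lambda$ and a function $\phi$ having $\partial W$ as its regular maximal level set, such that the Liouville field $Z$, defined by $\iota_Z\omega=\lambda$, is \emph{gradient-like}:
\begin{equation}\label{e:gradient}
Z\phi\geq\kappa\,(|Z|^2+|d\phi|^2)\quad\text{for some }\kappa>0 .
\end{equation}
As in \cite{ACGMMSW}, the function $\phi$ may be Morse--Bott. A \emph{Weinstein homotopy} is a path of such structures, after identifying the manifolds by a diffeomorphism. Adding or removing a collar along the flow of $Z$ is an example.

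Let $T^2=\R^2/2\pi\Z^2$. The domain $D^*T^2=\{(p,q)\in\R^2\times T^2:|p|\leq1\}$ carries $\lambda_{\can}=p\cdot dq$, $Z_{\can}=p\cdot\partial_p$ and $\phi=|p|^2$. The \emph{co-normal lift} of a linear closed curve $\gamma\subset T^2$, co-oriented by a unit normal $n$, is the Legendrian circle $\{n\}\times\gamma$. A curve of slope $s(V)$ is co-oriented by $-r(V)$, so that the pair (normal, tangent) is positive. Reversing all the co-orientations makes no difference, because $(p,q)\mapsto(-p,-q)$ preserves $\lambda_{\can}$.

On $\C^2$, with its Euclidean inner product, we use $\omega(X,Y)=\langle iX,Y\rangle$. The Liouville field of $\lambda_{\std}=\frac12\sum|z_j|^2\,d\arg z_j$ is the radial field $\frac12z$. Throughout we write
\[
w=z_1z_2=u+iv,\qquad \rho=\tfrac12|z|^2,\qquad L=\{z_2=-\bar z_1\}.
\]
Then $|w|\leq\rho$, and
\begin{equation}\label{e:identities}
\nabla u=(\bar z_2,\bar z_1),\qquad \nabla v=i\nabla u,\qquad |\nabla u|^2=2\rho,\qquad \langle\nabla u,z\rangle=2u .
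\end{equation}

\subsection{From critical points to handles}
In these coordinates the Liouville field of Weinstein's model $2$-handle is $Z_h=\frac12z+\frac32\nabla u$. Indeed, this linear field equals $-z$ on the Lagrangian plane $L$ and $2z$ on $iL$. Up to Weinstein homotopy, the result of attaching $2$-handles depends only on the Legendrian isotopy class of the attaching link. The next lemma is standard, and we include a proof for completeness.

\begin{lemma}[{cf.\ \cite{Weinstein}, \cite[Chapters 11--12]{CE}}]\label{l:handles}
Let $W_0$ be a regular sublevel set in a $4$-dimensional Weinstein domain $(W,\lambda,\phi)$. Suppose that the critical points outside $W_0$ lie on one level, and that each has a Darboux chart in which $\phi=\mathrm{const}+bu+O(|z|^3)$ with $b>0$. Then $W$ is Weinstein homotopic to $W_0$ with $2$-handles attached along the link $\Lambda$ in which the stable manifolds of these points meet $\partial W_0$.
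\end{lemma}

\begin{proof}
In each chart write the model form as $\lambda_h=\lambda+dK$ with $K=O(|z|^2)$. Since $Z_hu=u+3\rho\geq|z|^2$, both $Z\phi$ and $Z_h\phi$ are bounded below by a positive multiple of $|z|^2$ on a small ball. Given $\epsilon>0$, take a cutoff $\beta$ supported in this ball, equal to $1$ near $0$, with $|d\beta|\leq\epsilon/|z|$; a slowly varying function of $\log|z|$ will do. In
\[
\lambda+t\,d(\beta K)=(1-t\beta)\lambda+t\beta\lambda_h+tK\,d\beta,\qquad 0\leq t\leq1,
\]
the last term changes the derivative of $\phi$ along the Liouville field by $O(\epsilon|z|^2)$. For small $\epsilon$ this is therefore a Weinstein homotopy, and it moves $\Lambda$ by a Legendrian isotopy. So we may assume that $Z=Z_h$ near these critical points.

Place a small model handle at each of them. The backward flow identifies neighborhoods of the attaching circles, in the attaching regions, with a neighborhood of $\Lambda$ in $\partial W_0$. Enlarge $W_0$ by a collar until it reaches these neighborhoods, and add sufficiently thin model handles. This realizes the handle attachment as a Liouville subdomain $W'\subset\Int W$ containing all the zeros of $Z$. On the compact set $W\setminus\Int W'$ we have $Z\phi>0$, so this set is a collar swept out by the flow. Extend the function of $W'$ over the collar, increasing along $Z$ and constant on $\partial W$. Linear interpolation between this extension and $\phi$ preserves \eqref{e:gradient} and completes the homotopy.
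\end{proof}

\section{Toric coordinates and centeredness}\label{s:toric}

Here we express centeredness in terms of $\lambda_{\can}$. We use the standard coordinates supplied by Delzant's construction; see \cite{CdS}.

Translate $\Delta$ so that its center is the origin. Write $\Delta=\bigcap_j\{\ell_j\geq0\}$, where $\ell_j(p)=\langle\nu_j,p\rangle+a_j$, the $\nu_j$ are the primitive inward normals, and $a_j>0$. The complement of the total toric divisor is $\Int\Delta\times T^2$, with $\omega=d\lambda_{\can}$ and moment map $p$.

Fix a vertex $V$ and number the edges so that $\ell_1(V)=\ell_2(V)=0$. The primitive edge vectors $e_1,e_2$ at $V$ form the basis dual to $\nu_1,\nu_2$. The functions
\[
z_j=\sqrt{2\ell_j(p)}\;e^{i\langle e_j,q\rangle},\qquad j=1,2,
\]
extend to a Darboux chart on the complement of the spheres over the other edges. In this \emph{standard chart} the divisor is $\{w=0\}$, and $|w|^2=4\ell_1\ell_2$. Moreover,
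\begin{equation}\label{e:p}
p=(\ell_1-a_1)e_1+(\ell_2-a_2)e_2,\qquad \arg w=\langle r(V),q\rangle .
\end{equation}
In particular $V=-a_1e_1-a_2e_2$. So the ray from $V$ in the direction $r(V)=e_1+e_2$ contains the origin if and only if $a_1=a_2$. In that case we call the common value $a=a(V)$, and \eqref{e:p} gives
\begin{equation}\label{e:can}
\lambda_{\can}=\sum_{j=1}^2(\ell_j-a)\,d\arg z_j=\lambda_{\std}-a\,d\arg w .
\end{equation}

\section{The Weinstein structure on the complement}\label{s:main}

We now prove the theorem. Section~\ref{s:smoothing} chooses a convenient equation for the smoothing, and Section~\ref{s:local} contains the main computation. Section~\ref{s:global} extends the resulting structure over $M\setminus D$ and identifies the handles.

\subsection{An equation for the smoothing of one node}\label{s:smoothing}
Let $B$ be an open ball about the node in the standard chart, and put $\mu=\frac12(|z_1|^2-|z_2|^2)$, so that $\rho^2=\mu^2+|w|^2$. By a \emph{smoothing in $B$} we mean a surface
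\[
\Sigma_g=\{w=g(\mu)\},
\]
where $g\geq0$ is smooth and compactly supported, $g(0)>0$, and the part of $\Sigma_g$ on which $\mu\in\supp g$ lies in $B$. Different nodes are smoothed in disjoint balls.

This includes the smoothings of \cite[Section 4.1]{ACGMMSW}. Those are swept out, under the action $(e^{i\theta}z_1,e^{-i\theta}z_2)$, by a curve that rounds the corner of the positive quadrant of $\R^2$ and along which $\mu$ has positive derivative. The orbits are the level sets of $(\mu,w)$, so such a surface has the form $\Sigma_g$. As one expects, the choice of $g$ is immaterial.

\begin{lemma}\label{l:unique}
Any two smoothings in $B$ differ by a Hamiltonian diffeomorphism supported in $B$.
\end{lemma}

\begin{proof}
Let $g_t=(1-t)g_0+tg_1$. The surfaces $\Sigma_{g_t}$ vary only in a compact subset of $B\setminus\{0\}$. Let $\beta$ be compactly supported in $B\setminus\{0\}$ and equal to $1$ on that subset. Since $v=0$ on $\Sigma_{g_t}$, the Hamiltonian field $i\nabla H$ of $H=\beta v\,(g_0-g_1)(\mu)/2\rho$ equals $(g_1-g_0)(\mu)\nabla u/2\rho$ there. By \eqref{e:identities}, $d\mu(\nabla u)=0$ and $dw(\nabla u)=2\rho$. Hence its time-$t$ flow carries $\Sigma_{g_0}$ to $\Sigma_{g_t}$.
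\end{proof}

Choose $\delta>0$ with $\{\rho\leq\delta\}\subset B$. Let $G\colon[0,\infty)\to[0,\infty)$ be a smooth function supported in $[0,\delta)$, equal to a constant $\varepsilon>0$ near $0$, with $|G'|\leq\frac12$. Define
\[
f=w-G(\rho).
\]
Then $\{f=0\}$ is a smoothing in $B$. Indeed, it is given by $v=0$ and $u-G(\sqrt{\mu^2+u^2})=0$. The last expression has $u$-derivative at least $\frac12$, so it has a unique zero $u=g(\mu)$, depending smoothly on $\mu$. The required properties of $g$ follow from those of $G$.

\subsection{The Liouville field near a node}\label{s:local}

\begin{lemma}\label{l:local}
Suppose $\delta\leq a/3$, and let $Z$ be the Liouville field of $\lambda_{\std}-a\,d\arg f$ on $\C^2\setminus\{f=0\}$. Then
\begin{enumerate}
\item[(i)] $Z(-|f|^2)\geq\frac12a\rho$ wherever $\rho\leq\delta$;
\item[(ii)] $f$ has no zero on $L$, and along $L$ we have $Z=\bigl(\frac12-\frac{a}{\rho+G(\rho)}\bigr)z$.
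\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=U+iv$, so that $\nabla U=\nabla u-G'z$. Using $\nabla v=i\nabla u$, we get
\begin{equation}\label{e:Z}
Z=\tfrac12z+a\,i\nabla\arg f=\tfrac12z-\frac{a}{|f|^2}\bigl(U\nabla u+v\,i\nabla U\bigr).
\end{equation}
The gradient of $\frac12|f|^2$ is $U\nabla U+v\,i\nabla u$. Its inner product with the bracket in \eqref{e:Z} is $|f|^2\langle\nabla u,\nabla U\rangle$, and $\langle\nabla u,\nabla U\rangle=2(\rho-G'u)$ by \eqref{e:identities}. The derivative of $f$ along $\frac12z$ is $w-\rho G'$. Therefore
\[
\tfrac12Z(|f|^2)=\operatorname{Re}\bigl(\bar f\,(w-\rho G')\bigr)-2a(\rho-G'u).
\]
Recall that $|u|\leq|w|\leq\rho$ and $|G'|\leq\frac12$, whence $G\leq\delta/2$. For $\rho\leq\delta$ we thus have $|f|\leq\frac32\delta\leq\frac12a$, and the right side is at most $\frac12a\cdot\frac32\rho-a\rho=-\frac14a\rho$. This proves (i).

On $L$ we have $v=0$, $U=-(\rho+G)<0$ and $\nabla u=-z$. Substituting in \eqref{e:Z} proves (ii).
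\end{proof}

\subsection{The global structure and its handles}\label{s:global}
Away from the smoothed nodes we keep the radial field $Z_{\can}$. For this we need a function on $\Delta$ that increases along rays and equals $-|w|^2$ near the vertices.

\begin{lemma}\label{l:polytope}
There is a smooth function $\phi_0\colon\Delta\to(-\infty,0]$, vanishing exactly on $\partial\Delta$, such that $Z_{\can}\phi_0>0$ on $\Int\Delta\setminus\{0\}$, $\phi_0=|p|^2+\mathrm{const}$ near $0$, and $\phi_0=-|w|^2$ near each vertex.
\end{lemma}

\begin{proof}
Let $\eta>0$ be smaller than every $a_j$ and every nonzero value of an $\ell_j$ at a vertex. Choose a smooth $h$ with $h(t)=2t$ near $0$, $h'>0$ on $[0,\eta)$, and $h=1$ on $[\eta,\infty)$. The product $P=\prod_jh(\ell_j)$ equals $1$ near the origin and $|w|^2$ near each vertex. Since $Z_{\can}\ell_j=\ell_j-a_j<0$ wherever $\ell_j<\eta$, we have $Z_{\can}P\leq0$, strictly so where $0<P<1$.

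Take $C>\max_\Delta|p|^2$ and a smooth nondecreasing $\chi$ that vanishes near $0$ and has $\chi(1)=1$. Set $\phi_0=-P-\chi(P)(C-|p|^2)$. Then
\[
Z_{\can}\phi_0\geq-Z_{\can}P+2\chi(P)|p|^2,
\]
which is positive on $\Int\Delta\setminus\{0\}$. The other properties are clear from the formula.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that the Delzant polytope of a toric $4$-manifold $(M,\omega)$ is $\{V_1,\dots,V_k\}$-centered, and let $D$ be the total toric divisor with the nodes $V_1,\dots,V_k$ smoothed. Every neighborhood of $D$ contains a neighborhood $N$ of $D$ for which $(M\setminus N,\omega)$ is a Weinstein domain. This domain is Weinstein homotopic to $D^*T^2$ with $k$ Weinstein $2$-handles attached along the co-normal lifts of co-oriented curves of slopes $s(V_1),\dots,s(V_k)$.
\end{theorem}

\begin{proof}
We define a form and a function, check that they give a Weinstein domain, and then find the stable manifolds.

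\textbf{Step 1: the form and the function.}
Let $B_m=\{\rho\leq\delta\}$ in the standard chart at $V_m$. Take $\delta\leq\frac13\min_ja_j$ so small that $B_m$ lies in the ball where $V_m$ is smoothed, that $\phi_0=-|w|^2$ on $B_m$, and that the moment image of $B_m$ misses the segments $[0,V_{m'}]$ for $m'\neq m$. By Lemma~\ref{l:unique} we may assume that $D\cap B_m=\{f=0\}$, with the same $G$ for every $m$. Define
\[
(\lambda,\phi)=
\begin{cases}
\bigl(\lambda_{\std}-a(V_m)\,d\arg f,\ -|f|^2\bigr)&\text{on }B_m,\\[2pt]
\bigl(\lambda_{\can},\ \phi_0(p)\bigr)&\text{elsewhere.}
\end{cases}
\]
Near $\partial B_m$ we have $f=w$, so the two formulas agree there by \eqref{e:can}. Thus $\lambda$ is a smooth primitive of $\omega$ on $M\setminus D$. The function $\phi\leq0$ is smooth on all of $M$ and vanishes exactly on $D$.

\textbf{Step 2: the Weinstein condition.}
By Lemmas~\ref{l:local}(i) and~\ref{l:polytope}, $Z\phi>0$ on $M\setminus D$ away from the torus $T=\{p=0\}$ and the points $V_m$. Near $T$ the structure is the canonical one on $T^*T^2$, up to adding a constant to $\phi$. Near $V_m$,
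\begin{equation}\label{e:saddle}
\phi=-|w-\varepsilon|^2=-\varepsilon^2+2\varepsilon u+O(|z|^4),
\end{equation}
so $V_m$ is a nondegenerate critical point of index $2$. There $Z$ and $d\phi$ are $O(|z|)$, while $Z\phi\geq\frac14a|z|^2$. Hence \eqref{e:gradient} holds on every compact subset of $M\setminus D$.

For $0<\tau<\varepsilon^2$, put $N=\{\phi>-\tau\}$. Then $M\setminus N=\{\phi\leq-\tau\}$ is a Weinstein domain. Since $M$ is compact and $D=\phi^{-1}(0)$, the set $N$ lies in any given neighborhood of $D$ once $\tau$ is small.

\textbf{Step 3: the attaching circles.}
The $V_m$ are saddles, so $\phi$ attains its minimum exactly on $T$. For small $\sigma>0$, the disk bundle $W_0=\{|p|\leq\sigma\}$ is therefore a regular sublevel set. It carries $\lambda_{\can}$ and differs from $D^*T^2$ by a collar.

In the standard chart at $V_m$, with $a=a(V_m)$, consider the open disk $L_m=L\cap\{\rho<2a\}$. On it $\ell_1=\ell_2=\rho/2$ and $w=-\rho$, so by \eqref{e:p}
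\[
L_m\setminus\{V_m\}=\{p=-t\,r(V_m),\ 0<t<a\}\times\gamma_m,
\qquad \gamma_m=\{q:\langle r(V_m),q\rangle=\pi\}.
\]
In particular $L_m$ lies over $[0,V_m]$ and misses the other balls. By \eqref{e:can}, Lemma~\ref{l:local}(ii) therefore describes $Z$ along all of $L_m$. The field is radial, points inward for $0<\rho<2a$, and vanishes at $\rho=2a$. So $L_m$ is invariant under the flow in both time directions, and each of its points flows to $V_m$. The stable manifold of $V_m$ has dimension $2$, and hence equals $L_m$.

This stable manifold meets $\partial W_0$ in the circle
\[
\bigl\{-\sigma\,r(V_m)/|r(V_m)|\bigr\}\times\gamma_m .
\]
As $r(V_m)$ is primitive and orthogonal to $s(V_m)$, the set $\gamma_m$ is a closed curve of slope $s(V_m)$, and the circle is its co-normal lift. The $k$ lifts lie over distinct values of $p$, so translating the individual curves changes the link only by a Legendrian isotopy. By \eqref{e:saddle}, Lemma~\ref{l:handles} applies to $W_0\subset M\setminus N$ and completes the proof.
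\end{proof}

\end{document}
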